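# Learning the Components of a Submodular Function with a Linear Number of Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarty and Liao showed that a hidden partition of $n$ elements can be learned with $O(n)$ rank queries. They asked whether the same holds for partition matroids with arbitrary capacities. We prove that it does, with a deterministic polynomial-time algorithm. With zero-error randomization we prove a more general result: the components of every real-valued submodular function, and hence of every matroid, can be found with $O(n)$ expected value queries. We also show that a basis of any matroid can be found deterministically with $O(n/\log n)$ rank queries. All three bounds are optimal up to constant factors.

## 1. Introduction

Let $f:2^V\to\mathbb R$ be submodular, with $|V|=n$ and $f(\emptyset)=0$. There is a unique finest partition $P_1,\dots,P_k$ of $V$ such that
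$$f(S)=\sum_i f(S\cap P_i)\qquad\text{for all }S\subseteq V.$$
Its parts are the *components* of $f$. We want to learn them by querying values of $f$. Examples include the following.

- If $f(S)=\sum_i\min(|S\cap P_i|,1)$, this is the problem of learning a partition with rank queries.
- If $f(S)=\sum_i\min(|S\cap P_i|,r_i)$ with unknown capacities $1\le r_i<|P_i|$, it is the problem of learning a general partition matroid.
- If $f$ is a matroid rank function or a hypergraph cut function, the components are the usual connected components.
- If $f$ is joint entropy, the components are the finest mutually independent groups of variables.

### Previous results

Chakrabarty and Liao [CL24] gave a deterministic $O(n)$-query algorithm for learning partitions. For general partition matroids they obtained $O(n+k\log r)$ queries, where $r=\sum_i r_i$. This is of order $n\log n$ when $k=\Theta(n)$. They left open whether $O(n)$ queries suffice, even when every $r_i=2$.

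For cut functions, zero-error algorithms with $O(n)$ expected queries are known for unweighted graphs [AEG+22], weighted graphs [LC24] and, most recently, weighted hypergraphs [CL26]. The hypergraph algorithm reduces to the graph case. It uses the fact that two "independent families" of vertex sets interact exactly as a weighted bipartite graph. This fails already for partition matroids of capacity 2.

For arbitrary submodular functions, a polynomial algorithm goes back to Bixby, Cunningham and Topkis [BCT85]. To our knowledge the best query bound, even for matroid rank functions, is the $O(n\log n)$ given by binary search (compare [Har08, CLS+19], and see Lemma 5). For matroid components under an independence oracle, see [MC26]. In that weaker model $\Omega(n\log n)$ queries are necessary, by counting.

### New results

**Theorem 1.** There is a zero-error randomized algorithm that finds the components of any submodular function on $n$ elements with $O(n)$ expected value queries, in expected polynomial time.

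**Theorem 2.** There is a deterministic polynomial-time algorithm that learns the parts and capacities of any partition matroid with $1\le r_i<|P_i|$, using $O(n)$ rank queries.

**Theorem 3.** There is a deterministic polynomial-time algorithm that finds a basis of any matroid on $n\ge2$ elements with $O(n/\log n)$ rank queries.

Theorem 2 contains both theorems of [CL24] and answers their open question. Theorem 1 extends the linear bound from partitions and hypergraph cuts to all submodular functions, with no monotonicity, symmetry or integrality assumption. Theorem 3, which improves on the $n$ queries of the greedy algorithm, is the main tool for Theorem 2. We do not know whether Theorem 1 can be made deterministic.

The bounds are optimal, even against bounded-error algorithms. A rank query has at most $n+1$ possible answers. There are $n^{\Omega(n)}$ partitions without singleton parts, which gives $\Omega(n)$ for Theorems 1 and 2. The $2^n$ matroids consisting only of loops and coloops have distinct unique bases, which gives $\Omega(n/\log n)$ for Theorem 3.

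### Results we use

**(A) Coin weighing** [Lin65, CM66; see also Bsh09]. For $t\ge2$, a vector in $\{0,1\}^t$ can be recovered deterministically, in polynomial time, from $O(t/\log t)$ subset-sum queries.

**(B) Graph reconstruction** [Cho13, Theorem 1]. Suppose a real-weighted graph has $\nu$ vertices and at most $m$ edges, with $m$ known. A randomized polynomial-time algorithm finds its edges with probability $1-o(1)$ as $m,\nu\to\infty$. It makes $O(m\log\nu/\log m)$ queries, each returning the total weight between two disjoint vertex sets.

**(C) Simple partitions** [CL24, Theorem 1]. A partition of $n$ elements can be learned deterministically, in polynomial time, from $O(n)$ queries that return the number of parts met by a set. We use this only in the last step of Theorem 2.

We sometimes run (A) or (B) on answers that may violate its promise. We always stop it at its query and time bounds, and we verify any conclusion we rely on. Arithmetic on oracle values has unit cost. Logarithms are base 2.

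## 2. Preliminaries

We write $x$ for $\{x\}$, and use $+$ and $-$ for adding and removing elements. Put $f(A\mid C)=f(A\cup C)-f(C)$. For pairwise disjoint $A,B,C$, put
$$I(A;B\mid C)=f(A\mid C)-f(A\mid B\cup C),$$
omitting $C$ when it is empty. This quantity costs four queries. It is symmetric in $A,B$, is nonnegative by submodularity, and satisfies the chain rule
$$I(A;B\cup B'\mid C)=I(A;B\mid C)+I(A;B'\mid B\cup C).$$
It is therefore nondecreasing in $A$ and in $B$.

For disjoint sets $U_1,\dots,U_m$ with union $U$,
$$f(U)=\sum_j f(U_j)\quad\Longrightarrow\quad f(T)=\sum_j f(T\cap U_j)\ \text{ for all }T\subseteq U. \tag{1}$$
Indeed, the hypothesis says that every $I(U_j;U_1\cup\dots\cup U_{j-1})$ vanishes. These quantities still vanish after both arguments are intersected with $T$.

A *separator* is a set $A$ with $I(A;V-A)=0$. The function $A\mapsto I(A;V-A)$ is nonnegative, symmetric and submodular, so the separators form a Boolean algebra. By (1), its atoms are the components. Following [CL24], we call two elements of the same component *friends*.

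We use three operations. Each produces a submodular function. Any composition of them can be evaluated with one query to $f$ and a stored constant.

- **Minors.** For disjoint $U,C$, take $f(\cdot\mid C)$ on $U$. If $A$ is a separator of $f$, then $A\cap U$ is a separator of the minor by (1). So friends in a minor are friends in $f$.
- **Duality.** The function $f^*(S)=f(V-S)-f(V)$ has the same separators as $f$.
- **Gluing.** Replace a set of friends by one element standing for their union. This preserves the components.

Call $X$ *free* if $f(X)=\sum_{x\in X}f(x)$. This is the analogue of an independent family in [CL26]. By (1), $f$ is additive on the subsets of a free set $X$. Moreover, $X+y$ is free exactly when $I(y;X)=0$.

Given a free set $X$ and $y\notin X$, define, for $Q\subseteq X$,
$$g_y(Q)=I(y;Q\mid X-Q)=f(y\mid X-Q)-f(y\mid X).$$
Note that $g_y(X)=I(y;X)$. The *neighbors* of $y$ are the elements of
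$$N(y)=\{x\in X:g_y(x)>0\}.$$

**Lemma 4.** The function $g_y$ is nondecreasing and submodular, and $g_y(Q)>0$ exactly when $Q$ meets $N(y)$. Also $f(y\mid N(y))=f(y\mid X)$, and every neighbor of $y$ is a friend of $y$.

*Proof.* Monotonicity follows from diminishing returns. The function $Q\mapsto f(X+y-Q)$ is submodular and $Q\mapsto f(X-Q)$ is modular, so $g_y$ is submodular. Since $g_y(\emptyset)=0$, every nonempty $Q$ satisfies
$$\max_{x\in Q}g_y(x)\le g_y(Q)\le\sum_{x\in Q}g_y(x). \tag{2}$$
This proves the positivity criterion. Taking $Q=X-N(y)$ gives the stated equality. Finally, if $x$ and $y$ lie in different components, then $I(y;x\mid C)=0$ for every $C$. ∎

Thus binary search finds a new neighbor of $y$, or shows that none remains, in $O(\log(|X|+2))$ queries. To *settle* $y$ means to find one neighbor or to establish that there is none.

**Lemma 5 (the standard bound).** The components of a submodular function on $s\ge2$ elements can be found deterministically with $O(s\log s)$ queries.

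*Proof.* Insert the elements one at a time, maintaining a free set $X$ of glued elements. When $y$ arrives, find all of $N(y)$ and glue $N(y)+y$. The new set is free, because Lemma 4 gives
$$f(X+y)=f(N(y)+y)+\sum_{x\in X-N(y)}f(x).$$
Each neighbor found reduces the number of elements by one, so fewer than $s$ are found in total. At the end the whole ground set is free, so its glued elements are the components. ∎

## 3. Arbitrary submodular functions

The main task is to settle many elements at constant amortized cost. We first do this for a batch whose elements do not interfere with one another. We then show that almost all interference is detected by a small random sample. The elements that interact with the sample are handled recursively, using a much smaller free set.

Throughout this section, $K_0$ is a sufficiently large absolute constant.

### 3.1 Clean batches

We use a zero-error form of (B), obtained by doubling as in [LC24].

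**Lemma 6.** Let $K\ge K_0$. Suppose a bipartite graph has at most $K$ vertices on each side and an unknown number $e$ of edges, all of positive weight. Suppose we can query the total weight between any left subset and any right subset. Then its edges can be found with zero error, in polynomial time, using $O(e+K^{1/20})$ expected queries.

In particular, the support of a nonnegative vector with at most $K$ coordinates, $e$ of them nonzero, can be found with this many subset-sum queries.

*Proof.* Pad each side to $K$ vertices. A query of (B) can be simulated by two of ours. Run (B) with $m=m_0,2m_0,4m_0,\dots$, where $m_0=\lceil K^{1/20}\rceil$. Each run costs $O(m)$ queries.

Check an output list of at most $m$ distinct pairs by querying each pair and comparing the sum with the total weight of the graph. Since weights are positive, equality certifies that no edge is missing. If $m$ reaches $K^2$, query all pairs instead.

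Once $m\ge e$, each run succeeds with probability at least $2/3$. The expected cost is therefore $O(e+m_0)\sum_{j\ge0}(2/3)^j$. A vector is the special case of a star. ∎

Fix a free set $X$. Call a set $S$ disjoint from $X$ *clean* if

- $f(S\mid X)=\sum_{y\in S}f(y\mid X)$, and
- the sets $N(y)$, for $y\in S$, are pairwise disjoint.

**Lemma 7.** Let $|X|=K\ge K_0$ and $t=\lceil K^{1/10}\rceil$. Let $S$ be disjoint from $X$, with $|S|\le t$, and suppose $d$ of its elements have a neighbor. There is a procedure that always settles every element of $S$ correctly and uses $O(t\log K)$ queries. If $S$ is clean, it uses
$$O(d+K^{1/20}\log^3K)$$
queries in expectation.

*Proof.* First assume that $S$ is clean. Partition $X\cup S$ into the blocks $N(y)+y$ and the remaining singletons. By Lemma 4,
$$f(X\cup S)=\sum_{x\in X}f(x)+\sum_{y\in S}f(y\mid N(y)),$$
which is the sum of $f$ over these blocks. By (1), $f(S'\mid X-Q)=\sum_{y\in S'}f(y\mid X-Q)$ for all $S'\subseteq S$ and $Q\subseteq X$. Subtracting the case $Q=\emptyset$ gives
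$$I(S';Q\mid X-Q)=\sum_{y\in S'}g_y(Q). \tag{3}$$
So the sum on the right costs $O(1)$ queries.

Label the elements of $X$ with distinct strings of $\lceil\log K\rceil$ bits. Let $Q_b$ be the set of elements whose $b$-th bit is 1.

Let $A\subseteq S$ be the set of elements for which no neighbor has been found so far. While $I(A;X)>0$, perform the following round with fresh randomness. The sampling in its first two steps follows [LC24].

1. Give each $x\in X$ an independent level, equal to $i\ge0$ with probability $2^{-i-1}$. Let $Z_i$ be the set of elements at level $i$. Only nonempty levels are used below.

2. From the highest level to the lowest, find
$$A_i=\Big\{y\in A-\bigcup_{j>i}A_j:\ g_y(Z_i)>0\Big\},$$
using (3) and the vector case of Lemma 6.

3. For each $i$ and each bit $b$ in turn, find and delete from $A_i$ the elements $y$ for which
$$g_y(Z_i\cap Q_b)+g_y(Z_i-Q_b)-g_y(Z_i)>0.$$
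These expressions are nonnegative, and (3) gives their subset sums. So Lemma 6 applies again. The deleted elements stay in $A$.

4. For each $y$ left in $A_i$, every $Z_i\cap Q_b$ is a separator of $g_y$ restricted to $Z_i$. That restriction therefore has singleton components. Hence, for $Q\subseteq Z_i$ and $S'\subseteq A_i$, expression (3) equals $\sum_{y\in S'}\sum_{x\in Q}g_y(x)$. Use Lemma 6 to learn the bipartite graph on $Z_i,A_i$ with weights $g_y(x)$. For each $y\in A_i$, choose an edge $xy$ and check directly that $g_y(x)>0$. If so, record $x$ and remove $y$ from $A$.

Call $y\in A$ *active* if $N(y)\neq\emptyset$. For active $y$, let $\mu_y$ be the number of neighbors at the highest level that meets $N(y)$.

As $i$ increases, the number of neighbors of level at least $i$ is a nonincreasing Markov chain. From state $j\ge1$, it stays at $j$ with probability $2^{-j}$ and jumps to 0 with probability $2^{-j}$. The event $\mu_y=j$ requires that jump, so
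$$\Pr[\mu_y=j]\le\frac{2^{-j}}{1-2^{-j}}.$$
It follows that $\mathbb E\mu_y=O(1)$ and $\Pr[\mu_y\ge2]\le\frac43\sum_{j\ge2}2^{-j}=\frac23$.

In one round, an active $y$ contributes one nonzero coordinate in step 2, at most one in step 3, and at most $\mu_y$ edges in step 4. Inactive elements contribute none. The expected number of nonempty levels is $O(\log K)$, and each causes $O(\log K)$ calls to Lemma 6. So a round that starts with $a$ active elements has conditional expected cost $O(a+K^{1/20}\log^2K)$.

If $\mu_y=1$, then $g_y$ is additive on $Z_i$ by (2), where $i$ is the highest level meeting $N(y)$. In that case $y$ survives step 3 and is settled. Thus every active element leaves $A$ with probability at least $1/3$ in each round. It takes part in at most three rounds in expectation, and the expected total number of rounds is $O(\log t)$. This proves the bound for clean $S$.

For arbitrary $S$, run the same procedure, but stop it if it reaches $t\lceil\log K\rceil$ queries. In that case settle the remaining elements by binary search. This increases the cost of any run by at most a constant factor, and bounds it by $O(t\log K)$.

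The output is correct whether or not $S$ is clean. Every reported neighbor has been checked directly. If the loop ends normally, then $I(A;X)=0$, which implies $I(y;X)=0$ for every $y\in A$. ∎

### 3.2 Removing interference

**Lemma 8.** Given a free set $X$ and a disjoint set $Y$, a zero-error algorithm with $O(|X|+|Y|)$ expected queries returns

- a set $Y_0\subseteq Y$ such that $I(y;X)=0$ for every $y\in Y_0$, and
- for every $y\in Y-Y_0$, a friend of $y$ in $X\cup Y_0$.

In particular, if $I(y;X)>0$ for all $y\in Y$, then every $y$ receives a friend in $X$.

*Proof.* Put $K=|X|$ and $t=\lceil K^{1/10}\rceil$. If $K<K_0$ or $|Y|\le t^3$, settle every element by binary search, and let $Y_0$ consist of those without neighbors. This costs $O(K+|Y|)$ queries.

Otherwise, call $y$ *light* if $|N(y)|\le\sqrt K$, and proceed as follows.

1. Order $Y$ uniformly at random. Let $R$ be its first $t^3$ elements. Cut the rest into consecutive batches of size $t$, the last possibly smaller.

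2. Form $X'\subseteq X$ from $\lceil K^{3/5}\rceil$ independent uniform samples of $X$, together with $N(z)$ for every light $z\in R$. To do this, search for up to $\lfloor\sqrt K\rfloor+1$ neighbors of each $z\in R$.

3. Let $h=f(\cdot\mid X-X')$ on $X'\cup Y$. Use Lemma 5 to find the components of $h$ restricted to $X'\cup R$, and glue each of them. The glued elements form a free set $\widetilde X$ for the glued function. Recurse with this function, $\widetilde X$ and $Y-R$. Let $Y_1$ be the returned subset.

4. Return to $f$ and $X$. Settle the elements of $R$ by binary search. For each batch $S$, settle $S\cap Y_1$ by Lemma 7. Let $Y_0$ consist of the elements of $R\cup Y_1$ without neighbors.

We have $|\widetilde X|\le|X'\cup R|=O(K^{4/5})$. This is at most $K/2$ by the choice of $K_0$, so the recursion terminates.

**Correctness.** The recursive call gives every element of $Y-R-Y_1$ a friend in $X'\cup R\cup Y_1$. Every element of $R\cup Y_1$ either lies in $Y_0$ or receives a neighbor in $X$. Friendship is transitive, so the output is as required.

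**Most batches are clean.** For every $y\in Y_1$, the recursive guarantee and the chain rule give
$$0=I(y;X'\cup R\mid X-X')=g_y(X')+I(y;R\mid X). \tag{4}$$
Both terms on the right therefore vanish.

Say that $y$ *clashes* with $T\subseteq Y-y$ if $I(y;T\mid X)>0$, or if $N(y)$ meets $N(z)$ for some light $z\in T$. This relation does not depend on the random choices of the present call, and it is preserved when $T$ is enlarged. By (4), an element of $Y_1$ has no neighbor in $X'$ and does not clash with $R$.

Fix a batch $S$ and a position in it, and let $y$ be the element in that position. Consider two bad events.

(i) *The element $y$ clashes with $S-y$ but not with $R$.* Put $T_0=S-y$. Take $t^2$ disjoint subsets $T_1,\dots,T_{t^2}$ of $R$, each of size $|S|-1$ and occupying fixed positions. Conditional on $y$, these $t^2+1$ sets are exchangeable. The events "$y$ clashes with $T_j$ and with none of the others" are disjoint and equally likely. Event (i) implies the one with $j=0$, so it has probability at most $1/(t^2+1)$.

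(ii) *The element $y$ is not light and has no neighbor in $X'$.* This has probability at most $(1-K^{-1/2})^{K^{3/5}}\le e^{-K^{1/10}}$.

By a union bound, with probability $1-O(1/t)$ neither event occurs at any position of $S$. Then every $y\in S\cap Y_1$ is light and does not clash with $S-y$. The neighborhoods of these elements are therefore pairwise disjoint. Each of them also satisfies $I(y;S-y\mid X)=0$, so their marginal values given $X$ add up. Thus $S\cap Y_1$ is clean.

**Cost.** Step 2, the use of Lemma 5, and settling $R$ cost $O(K^{4/5}\log K)=O(K)$ queries. There are $O(|Y|/t)$ batches. The possibility that a batch is not clean contributes $O(1/t)\cdot O(t\log K)=O(\log K)$ to its expected cost.

Let $d$ be the number of elements that receive a neighbor in step 4. By Lemma 7, the expected cost of the call, excluding recursion, is
$$O\Big(K+\mathbb E d+\frac{|Y|}{t}K^{1/20}\log^3K\Big)=O\big(K+\mathbb E d+|Y|K^{-1/30}\big). \tag{5}$$

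Now sum (5) along the chain of recursive calls, conditioning on the input of each call. An element that receives a neighbor in step 4 is not in the subset returned by that call. It is therefore absent from step 4 of every enclosing call. So the values of $d$ sum to at most the original $|Y|$.

The value of $K$ at least halves at each call. Hence, in every execution, $\sum K\le2|X|$ and $\sum K^{-1/30}=O(1)$. The set $Y$ only shrinks. Including the base case, the total expected cost is $O(|X|+|Y|)$. ∎

### 3.3 Proof of Theorem 1

Test $I(v;V-v)$ for each $v$, and output and delete all singleton components. Continue to call the remaining set $V$. If it is empty, stop. Otherwise $I(v;V-v)>0$ for every $v\in V$.

Build a maximal free set $X$ greedily, with $O(n)$ queries, and put $T=V-X$. Every $y\in T$ has $I(y;X)>0$.

**Case 1: $|X|\le2n/3$.** Lemma 8 gives every element of $T$ a friend in $X$. Glue each element to that friend, and recurse on the at most $2n/3$ remaining elements.

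**Case 2: $|X|>2n/3$.** Then $|T|<n/3$. Pass to the dual $f^*$, and write $I^*$ for the corresponding version of $I$. For $x\in X$, freeness gives $f(X)-f(X-x)=f(x)$. Therefore
$$I^*(x;T)=f(V-x)+f(X)-f(X-x)-f(V)=I(x;V-x)>0.$$
Recursively find the components of $f^*$ restricted to $T$, and glue each one. They form a free set $\widetilde T$ for the glued dual. Apply Lemma 8 to this function, with free set $\widetilde T$, to give every element of $X$ a friend in $\widetilde T$. Glue these friends, and recurse on the fewer than $n/3$ remaining elements.

Only friends are ever glued, so the output is always correct. Let $\tau(n)$ be the worst expected query count on at most $n$ elements. Then $\tau(0)=0$ and, for an absolute constant $c$,
$$\tau(n)\le\max\{\tau(\lfloor2n/3\rfloor),\ 2\tau(\lfloor n/3\rfloor)\}+cn.$$
By induction, $\tau(n)\le3cn$. There are $O(n)$ calls in this recursion, and each takes expected polynomial time. ∎

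## 4. Finding a basis: proof of Theorem 3

Let $r$ be the rank function, and define $I$ using $r$. We will order the elements so that most short stretches of the greedy algorithm become instances of coin weighing.

Assume $n$ is large, and put $t=\lfloor n^{1/7}\rfloor$. Split the ground set into $t^3$ *groups*, each of size at most $q=\lceil n/t^3\rceil$.

**Bundling the groups.** We arrange the groups into a sequence of *bundles*. Let $C$ be the union of the closed bundles and $W$ the union of the groups in the current bundle. An unused group $U$ is *admissible* if
$$I(U;W\mid C)\le q/t^2.$$
Add admissible groups one at a time. Close the bundle when it has $t$ groups or no unused group is admissible, and then start a new one. Every unused group is admissible for an empty bundle, so all groups are eventually used. There are $O(t^3)$ scans of the unused groups, costing $O(t^6)=O(n^{6/7})$ queries in total.

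At most $t^2$ bundles have $t$ groups. To count the others, fix a group $U^*$ in the last bundle. The value $r(U^*\mid C)$ lies in $[0,q]$ and never increases. Whenever an earlier bundle closes with fewer than $t$ groups, this value drops by more than $q/t^2$. Hence there are at most $2t^2+1$ bundles.

**Processing a bundle.** Let $W$ be the union of a bundle, and $C$ the union of all earlier bundles. Summing the admissibility inequalities over its groups $U$ gives
$$\sum_U r(U\mid C)-r(W\mid C)\le q/t. \tag{6}$$
For $1\le i\le q$, let $D_i$ consist of the $i$-th element of each group in the bundle that has one. Thus $|D_i|\le t$. Put
$$C_i=C\cup D_1\cup\dots\cup D_{i-1},\qquad \delta_i=\sum_{e\in D_i}r(e\mid C_i)-r(D_i\mid C_i).$$
Each $\delta_i$ is a nonnegative integer.

For $e\in D_i$, the set $C_i$ contains $C$ and all earlier elements of the group of $e$. By diminishing returns,
$$\sum_i\sum_{e\in D_i}r(e\mid C_i)\le\sum_U r(U\mid C).$$
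Also $\sum_i r(D_i\mid C_i)=r(W\mid C)$. So (6) gives $\sum_i\delta_i\le q/t$. In particular, $\delta_i=0$ for all but at most $q/t$ indices.

If $\delta_i=0$, then by (1), for every $D\subseteq D_i$,
$$r(D\mid C_i)=\sum_{e\in D}r(e\mid C_i).$$
These are subset sums of a Boolean vector. Algorithm (A) finds its support $J_i$ with $O(t/\log t)$ queries, and this support satisfies
$$r(J_i\mid C_i)=|J_i|=r(D_i\mid C_i). \tag{7}$$

Run (A) for every $i$ and test (7). If the test fails, find a set $J_i\subseteq D_i$ satisfying (7) greedily, with $O(t)$ queries. This happens at most $q/t$ times. So the bundle costs $O(qt/\log t)$ queries.

By (7), adding $J_i$ to any basis of $C_i$ gives a basis of $C_i\cup D_i$. The union of the sets $J_i$ over all bundles is therefore a basis of the matroid. The total query count is
$$O(n^{6/7})+O(t^3q/\log t)=O(n/\log n).\qquad∎$$

## 5. Partition matroids: proof of Theorem 2

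Assume $n$ is large. Find a basis $B$. Then $|B\cap P_i|=r_i$, and both $B$ and $V-B$ meet every part. For $X\subseteq B$ and $Y\subseteq V-B$, one rank query gives
$$\rho(X,Y):=\operatorname{rank}\big((B-X)\cup Y\big)-|B-X|=\sum_i\min(|X\cap P_i|,|Y\cap P_i|).$$
With either argument fixed, $\rho$ is a matroid rank function in the other.

Call $(X,Y)$ *balanced* if $|X\cap P_i|=|Y\cap P_i|$ for every $i$. Its *size* is $|X|$. Steps 1–4 below find, in every part, one element of $B$ and one element of $V-B$. This is the task responsible for the $k\log r$ term in [CL24].

**Step 1: a balanced pair meeting every part.** Let $Y$ be a basis of $\rho(B,\cdot)$ on $V-B$. Let $X$ be a basis of $\rho(\cdot,Y)$ on $B$. Each contains exactly $\min(r_i,|P_i|-r_i)\ge1$ elements of $P_i$.

**Step 2: splitting.** Suppose a current balanced pair $(X,Y)$ has size $s>\sqrt n$. Choose any $X'\subseteq X$ of size $\lfloor s/2\rfloor$. Use Theorem 3 to find a basis $Y'$ of $\rho(X',\cdot)$ on $Y$. Then
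$$|Y'\cap P_i|=\min(|X'\cap P_i|,|Y\cap P_i|)=|X'\cap P_i|.$$
Replace $(X,Y)$ by the balanced pairs $(X',Y')$ and $(X-X',Y-Y')$. Repeat until all pairs have size at most $\sqrt n$.

A split costs $O(s/\log s)=O(s/\log n)$ queries. The splitting tree has depth $O(\log n)$, and the sizes at each depth sum to at most $n$. So this step costs $O(n)$ queries.

Call the resulting pairs $(X_1,Y_1),\dots,(X_p,Y_p)$. Every pair produced by a split has size at least $\lfloor\sqrt n/2\rfloor$, so $p=O(\sqrt n)$.

**Step 3: keeping the first occurrence of each part.** With one query per element, compute
$$\widehat X_a=\{x\in X_a:\rho(x,\,Y_1\cup\dots\cup Y_{a-1})=0\},$$
$$\widehat Y_a=\{y\in Y_a:\rho(X_1\cup\dots\cup X_{a-1},\,y)=0\}.$$
By balance, a part meets $X_a$ exactly when it meets $Y_a$. Every part meets some pair. Hence each part meets both $\widehat X_a$ and $\widehat Y_a$ for exactly one index $a$, and meets neither set for any other index.

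**Step 4: simultaneous binary searches.** Order each $\widehat X_a$. For every $y\in\widehat Y_a$, we find the first element of $\widehat X_a$ in the part of $y$. Binary search does this using tests $\rho(Q,y)\in\{0,1\}$, where $Q$ is a prefix of $\widehat X_a$. For a fixed $a$, all these searches together take $O(\sqrt n\log n)$ tests.

Run the $p$ sequences of tests in lockstep and combine them by coin weighing, in the spirit of [GK00, Bsh09]. Let $(Q_a,y_a)$ be the current test of sequence $a$. Different sequences involve different parts. So, for every set $A$ of unfinished sequences,
$$\sum_{a\in A}\rho(Q_a,y_a)=\rho\Big(\bigcup_{a\in A}Q_a,\ \{y_a:a\in A\}\Big).$$
By (A), all current tests can be answered with $O(\sqrt n/\log n)$ queries. The whole step costs $O(n)$ queries.

Let $T_1\subseteq B$ be the set of elements found. It contains exactly one element of every part. For each $x\in T_1$, let $\phi(x)$ be one element whose search returned $x$. Then $T_2=\phi(T_1)\subseteq V-B$ also contains exactly one element of every part, and $x$ and $\phi(x)$ lie in the same part.

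**Step 5: finishing.** We now use the reduction of [CL24]. The value $\rho(S,T_2)$ counts the parts met by $S\subseteq B$. The value $\rho(T_1,S)$ counts the parts met by $S\subseteq V-B$. Two applications of (C) learn the partitions induced on $B$ and $V-B$ with $O(n)$ queries. The map $\phi$ matches their parts, and the capacities are $r_i=|B\cap P_i|$.

Every step is deterministic, runs in polynomial time and uses $O(n)$ queries. ∎
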